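\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\id}{\mathsf{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\oZ}{\overline{Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of the CLT for lamplighters]{A short proof of the CLT for lamplighter groups over acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Central Limit Theorem of Chaudkhari, Gorski and Silva for the word length of a random walk on a wreath product $A\wr H$ with $H$ acylindrically hyperbolic. The proof rests on a four-point inequality valid in every wreath product. It treats finite and infinite lamp groups together, and it removes the logarithmic factor from the known bounds on the central moments.
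\end{abstract}
\maketitle

\section{Introduction}

A sum of $n$ i.i.d.\ real random variables with finite positive variance has Gaussian fluctuations of order $\sqrt n$. For a random walk $Z_n=X_1\cdots X_n$ on a group $G$ with a word metric $d$, one can ask whether $d(\id_G,Z_n)$ obeys the same Central Limit Theorem (CLT). The natural centering is $\ell n$, where
\[
\ell\coloneqq\lim_{n\to\infty}\frac{\E\, d(\id_G,Z_n)}{n}
\]
is the \emph{asymptotic drift}. This limit exists by subadditivity whenever the steps have a finite first moment.

Chaudkhari, Gorski and Silva \cite{CGS} obtained such a CLT for wreath products over acylindrically hyperbolic groups. The purpose of this article is to give a simpler proof of their theorem, in the following slightly stronger form. The terminology is recalled in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $G=A\wr H$, where $A$ is a non-trivial finitely generated group and $H$ is a finitely generated acylindrically hyperbolic group, and equip $G$ with a standard metric $d$. Consider the random walk $(Z_n)_{n\ge0}$ driven by a symmetric probability measure $\mu$ on $G$ which has a finite exponential moment and whose projection to $H$ is non-elementary. Then, for some $\sigma>0$,
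\[
\frac{d(\id_G,Z_n)-\ell n}{\sigma\sqrt n}\longrightarrow\mathcal N(0,1)\quad\text{in distribution.}
\]
Moreover, for each $p>1$ there is $C=C(p,d,\mu)$ such that
\[
\E\left|d(\id_G,Z_n)-\E\, d(\id_G,Z_n)\right|^p\le Cn^{p/2}\quad\text{for all }n\ge1.
\]
\end{thm}

This contains \cite[Theorem 1.1]{CGS}, where $A$ is finite and the moment bound is $Cn^{p/2}(\log n)^{5p}$, as well as the CLT for finitely generated $A$ in \cite[Corollary 5.6]{CGS}.

As in \cite{CGS}, the main task is to bound the defect
\[
\Psi_{m,n}\coloneqq d(\id_G,Z_m)+d(Z_m,Z_{m+n})-d(\id_G,Z_{m+n}).
\]
There, a neighborhood of a geodesic of $H$ is divided into an initial, a middle and a terminal region, and an optimal traveling salesman tour is rearranged to visit them in order. A leap between the two outer regions can be rerouted through two fixed points at no cost. Each lamp of the middle region does have a cost, and most of the work goes into choosing that region, estimating this cost and counting these lamps.

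We keep the rerouting of leaps, which is due to \cite[Lemma 4.1 and Claim 4.2]{CGS}, and dispense with the middle region. We set aside a short interval of \emph{time} $[m,m+t]$ and consider only the lamps changed before it and those changed after it. These two sets are so well separated that every passage between them is a leap. Whatever happened during the interval is then repaired all at once, by retracing a path from $Z_m$ to $Z_{m+t}$. The outcome is that
\[
\Psi_{m,n}\le 3\,d(Z_m,Z_{m+t})
\]
with high probability, for $t$ of order $\log(m+n)$. No lamps are counted, no points are projected to a geodesic, and the group $A$ plays no role.

The passage from the defect to the limit theorem is also short, and we give it in full. One dyadic estimate yields the moment bounds, the existence of $\sigma$ and the CLT, and one covariance computation shows that $\sigma>0$. Beyond textbook probability we quote two results, both about the base group only: Kesten's theorem, and the deviation inequality of Mathieu and Sisto \cite{MS}, which comes from the same tracking theorem that \cite{CGS} relies on.

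\subsection{Background}
CLTs for the distance to the identity were proved for free groups by Sawyer and Steger \cite{SS} and Ledrappier \cite{Led}, for hyperbolic groups by Bj\"orklund \cite{Bj} and Benoist and Quint \cite{BQ}, and for acylindrically hyperbolic groups by Mathieu and Sisto \cite{MS}. The method of deducing a CLT from bounds on the defect, by approximation with sums over dyadic blocks, comes from \cite[Section 4]{MS}. Versions allowing a growing defect appear in the work of Chawla, Choi, He and Rafi \cite{CCHR} and in \cite[Section 3]{CGS}. We run this approximation directly in $L^p$, which makes the Efron--Stein type inequalities and Hammersley's subadditivity theorem used in \cite{MS,CGS} unnecessary. The idea of obtaining a positive variance from steps that cancel out also goes back to \cite[Theorem 4.12]{MS}.

For lamplighter groups over $\Z$ and $\Z^2$, limit laws for the word length were obtained by Erschler and Zheng \cite{EZ}. Over a free product of graphs, a lamplighter's tour splits exactly at cut vertices, and Gilch and Oppelmayer \cite{GO} use this to prove a law of large numbers. Lemma~\ref{lem:cut} below can be viewed as a substitute for that splitting when there are no cut vertices.

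\subsection{Organization}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:clt} derives the limit theorems from a logarithmic bound on the defect, in an arbitrary group. Section~\ref{sec:cut} contains the four-point inequality. In Section~\ref{sec:final} we apply it along the random walk and prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Acylindrically hyperbolic groups}
An isometric action of $H$ on a metric space is \emph{acylindrical} if for each $r>0$ there are $R,M>0$ such that, given two points more than $R$ apart, at most $M$ elements of $H$ move both by less than $r$. A group is \emph{acylindrically hyperbolic} if it is not virtually cyclic and has an acylindrical action with unbounded orbits on a geodesic Gromov hyperbolic space; see \cite{Osin}. Given such an action, a probability measure on $H$ is \emph{non-elementary} if the semigroup generated by its support contains two loxodromic elements forming a basis of a free subgroup. These notions enter only through Propositions~\ref{prop:MS} and~\ref{prop:speed}.

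\subsection{Wreath products}\label{subsec:wreath}
An element of $G=A\wr H$ is a pair $(f,h)$, where the \emph{lamp configuration} $f\colon H\to A$ is finitely supported and $h\in H$ is the \emph{position} of the lamplighter. The product is
\[
(f,h)(f',h')=\big(x\mapsto f(x)f'(h^{-1}x),\ hh'\big).
\]
Regard $H$ as a subgroup of $G$, and identify $A$ with the lamp group at $\id_H$. A \emph{standard metric} $d$ on $G$ is the word metric of $S_A\cup S_H$, where $S_A$ and $S_H$ are finite symmetric generating sets of $A$ and $H$. The metric of \cite[Theorem 1.1]{CGS} is the case $S_A=A$. We write $d_H$ for the word metric of $S_H$ on $H$.

A path in the Cayley graph of $G$ is a sequence of \emph{moves} and \emph{switches}. A move takes the lamplighter to an adjacent point of $H$. A switch multiplies the lamp at the current position on the right by an element of $S_A$. We use two immediate consequences of this description. Let $g=(f,h)$ and $g'=(f',h')$.
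\begin{itemize}
\item[(W1)] If $x=h'$ or $f(x)\ne f'(x)$, then the lamplighter visits $x$ along every path from $g$ to $g'$. Hence $d_H(h,x)\le d(g,g')$.
\item[(W2)] The final state of a lamp depends only on its initial state and on the ordered list of switches made at it. In particular, omitting all switches outside a set $W\subseteq H$ from a path from $g$ to $g'$ produces the configuration equal to $f'$ on $W$ and to $f$ elsewhere.
\end{itemize}

\subsection{Random walks on groups}
Let $X_1,X_2,\ldots$ be independent with law $\mu$, and put $Z_0=\id_G$, $Z_n=X_1\cdots X_n$ and $Q_n=d(\id_G,Z_n)$. The measure $\mu$ is \emph{symmetric} if $\mu(g)=\mu(g^{-1})$ for all $g$. It has a \emph{finite exponential moment} if $\E e^{\delta Q_1}<\infty$ for some $\delta>0$. When $G=A\wr H$, we denote by $\oZ_n$ the projection of $Z_n$ to $H$.

We write $\|Y\|_p=(\E|Y|^p)^{1/p}$ and $\widetilde Y=Y-\E Y$. For $i\le j$, the distance $d(Z_i,Z_j)$ depends only on $X_{i+1},\ldots,X_j$ and has the law of $Q_{j-i}$. By the triangle inequality, for $p\ge1$,
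\begin{equation}\label{eq:trivial}
\|d(Z_i,Z_j)\|_p\le(j-i)\|Q_1\|_p
\qquad\text{and}\qquad
0\le\Psi_{m,n}\le2\,d(Z_m,Z_{m+n}).
\end{equation}
We also use the Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{CT} in the following standard form. For $p\ge2$ there is a constant $B_p$ such that all independent centered random variables $Y_1,\ldots,Y_r$ satisfy
\begin{equation}\label{eq:MZ}
\|Y_1+\cdots+Y_r\|_p\le B_p\sqrt r\,\max_i\|Y_i\|_p.
\end{equation}

\section{Logarithmic deviation inequalities and consequences}\label{sec:clt}

In this section $G$ is any countable group with a left-invariant metric $d$.

\subsection{Central moments and the central limit theorem}

\begin{thm}\label{thm:clt}
Let $p\ge2$. Suppose that $\|Q_1\|_p<\infty$ and that, for some constant $K$,
\[
\|\Psi_{m,n}\|_p\le K\log(m+n)\quad\text{for all }m,n\ge1.
\]
Then $\sup_{n\ge1}\|\widetilde Q_n\|_p/\sqrt n<\infty$, the limit $\sigma^2=\lim_n\Var(Q_n)/n$ exists, and $(Q_n-\ell n)/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma^2)$.
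\end{thm}

\begin{proof}
For $k\ge0$, cut $[0,n]$ at the multiples of $2^k$, and let $T_{n,k}$ be the sum of $d(Z_i,Z_j)$ over the resulting blocks $[i,j]$. Thus $T_{n,k}=Q_n$ once $2^k\ge n$.

Passing from $k$ to $k+1$ merges disjoint pairs of adjacent blocks. Hence $T_{n,k}-T_{n,k+1}$ is a sum of at most $n2^{-k}$ independent terms, each distributed as $\Psi_{2^k,r}$ for some $1\le r\le2^k$. After centering, each term has $L^p$ norm at most $2K(k+1)$. Applying \eqref{eq:MZ} at every level from $k$ on and summing, we obtain
\begin{equation}\label{eq:dyadic}
\|\widetilde Q_n-\widetilde T_{n,k}\|_p\le\eta_k\sqrt n,
\qquad\text{where }\ \eta_k\coloneqq2KB_p\sum_{j\ge k}(j+1)2^{-j/2}\xrightarrow[k\to\infty]{}0.
\end{equation}
Since $T_{n,0}$ is a sum of $n$ independent copies of $Q_1$, the case $k=0$ and \eqref{eq:MZ} give the moment bound $\|\widetilde Q_n\|_p\le(\eta_0+2B_p\|Q_1\|_p)\sqrt n$.

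Now fix $k$ and set $\sigma_k=2^{-k/2}\|\widetilde Q_{2^k}\|_2$. Up to one incomplete block, whose contribution is bounded in $L^2$ uniformly in $n$, the variable $T_{n,k}$ is a sum of $\lfloor n2^{-k}\rfloor$ independent copies of $Q_{2^k}$. So $\|\widetilde T_{n,k}\|_2/\sqrt n\to\sigma_k$, and $\widetilde T_{n,k}/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma_k^2)$ by the classical CLT. By \eqref{eq:dyadic}, all limit points of $\|\widetilde Q_n\|_2/\sqrt n$ lie within $\eta_k$ of $\sigma_k$. As $k$ is arbitrary, this sequence has a limit $\sigma$, and $\sigma_k\to\sigma$. For real $s$, \eqref{eq:dyadic} also gives
\[
\limsup_{n\to\infty}\left|\E e^{\mathrm{i}s\widetilde Q_n/\sqrt n}-e^{-s^2\sigma_k^2/2}\right|\le|s|\,\eta_k.
\]
Letting $k\to\infty$ shows that $\widetilde Q_n/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma^2)$.

Finally, we may replace $\E Q_n$ by $\ell n$. Indeed, $\E\Psi_{r,r}=2\E Q_r-\E Q_{2r}$, so by telescoping
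\[
0\le\E Q_n-\ell n=\sum_{j\ge0}2^{-j-1}\,\E\Psi_{2^jn,2^jn}\le K\log(4n).\qedhere
\]
\end{proof}

\subsection{A lower bound on the variance}

\begin{lem}\label{lem:variance}
If $\|Q_1\|_2<\infty$ and $q\coloneqq\Prob(Z_2=\id_G)>0$, then $\limsup_n\Var(Q_n)/n\ge2q\ell^2$.
\end{lem}

\begin{proof}
Let $I_i$ be the indicator of the event $X_{2i-1}X_{2i}=\id_G$, and let $J=I_1+\cdots+I_n$, so that $\Var(J)\le nq$. If $i\le n$ and $I_i=1$, then $Z_{2n}$ is the product of the other $2n-2$ increments, which are independent of $I_i$. Hence $\E[Q_{2n}I_i]=q\,\E Q_{2n-2}$, and
\[
\Cov(Q_{2n},J)=-nq\Delta_n,\qquad\text{where }\Delta_n\coloneqq\E Q_{2n}-\E Q_{2n-2}.
\]
The Cauchy--Schwarz inequality now gives $\Var(Q_{2n})\ge nq\Delta_n^2$. Since $(\Delta_1+\cdots+\Delta_n)/n\to2\ell$, we have $\limsup_n\Delta_n\ge2\ell$, and the lemma follows.
\end{proof}

\section{A deterministic upper bound on the defect}\label{sec:cut}

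The next lemma holds for all finitely generated groups $A$ and $H$, and every standard metric $d$ on $A\wr H$.

\begin{lem}\label{lem:cut}
Let $g_i=(f_i,h_i)$, $0\le i\le3$, be elements of $A\wr H$, and put
\[
U=\{h_0\}\cup\{x\in H: f_0(x)\ne f_1(x)\},\qquad
V=\{h_3\}\cup\{y\in H: f_2(y)\ne f_3(y)\}.
\]
Suppose that
\begin{equation}\label{eq:separation}
d_H(x,y)>d_H(x,h_1)+d_H(h_2,y)\quad\text{for all }x\in U,\ y\in V.
\end{equation}
Then
\[
d(g_0,g_1)+d(g_1,g_3)-d(g_0,g_3)\le3\,d(g_1,g_2).
\]
\end{lem}

The idea is to share the work of going from $g_0$ to $g_3$ between two lamplighters. The first is based at $h_1$ and looks after $U$, and the second is based at $h_2$ and looks after $V$. Whenever the original lamplighter crosses from one set to the other, one of them returns to base and the other sets out. By \eqref{eq:separation}, this is cheaper than the crossing.

\begin{proof}
By \eqref{eq:separation}, the sets $U$ and $V$ are disjoint. Since $f_0=f_1$ off $U$ and $f_2=f_3$ off $V$, we can define two configurations by
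\[
f'=\begin{cases}f_3=f_2&\text{on }U,\\ f_0=f_1&\text{off }U,\end{cases}
\qquad\qquad
f''=\begin{cases}f_0=f_1&\text{on }V,\\ f_3=f_2&\text{off }V.\end{cases}
\]
Set $g'=(f',h_1)$ and $g''=(f'',h_2)$. We first show that
\begin{equation}\label{eq:split}
d(g_0,g')+d(g'',g_3)\le d(g_0,g_3).
\end{equation}

Take a geodesic from $g_0$ to $g_3$. Along it, the lamplighter travels from $h_0\in U$ to $h_3\in V$. Call a subpath a \emph{leap} if the lamplighter is in $U$ at one of its ends, in $V$ at the other, and outside $U\cup V$ at all times in between. Deleting the leaps leaves subpaths $\alpha_1,\beta_1,\ldots,\alpha_k,\beta_k$, in this order and possibly of length zero. The $\alpha_i$ begin and end in $U$ and contain all the switches made in $U$. The $\beta_i$ begin and end in $V$ and contain all the switches made in $V$. We form two new paths, joining these pieces by geodesics of $H$.
\begin{itemize}
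\item Starting from $g_0$, follow $\alpha_1,\ldots,\alpha_k$, omitting the switches outside $U$. After each $\alpha_i$ walk to $h_1$, and from there to the start of $\alpha_{i+1}$ if $i<k$. By (W2), this path ends at $g'$.
\item Starting from $g''$, follow $\beta_1,\ldots,\beta_k$, omitting the switches outside $V$. Reach each $\beta_i$ by walking from $h_2$, and return to $h_2$ after it if $i<k$. By (W2), this path ends at $g_3$.
\end{itemize}
In this construction, each leap with ends $x\in U$ and $y\in V$ is replaced by one geodesic between $x$ and $h_1$ and one between $h_2$ and $y$, and nothing else is added. The leap had length at least $d_H(x,y)$, so by \eqref{eq:separation} the total length has not increased. This proves \eqref{eq:split}.

Now let $r=d(g_1,g_2)$ and take a geodesic from $g_1$ to $g_2$. Omitting its switches in $V$ gives a path from $g_1$ to $g''$, so $d(g_1,g'')\le r$. Omitting instead its switches outside $U$, and then walking back from $h_2$ to $h_1$, gives $d(g_1,g')\le2r$. Therefore
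\[
d(g_0,g_1)+d(g_1,g_3)\le d(g_0,g')+2r+r+d(g'',g_3)\le d(g_0,g_3)+3r.\qedhere
\]
\end{proof}

\section{Moments of the defect and the proof of the CLT}\label{sec:final}

Throughout this section, $G$, $d$ and $\mu$ are as in Theorem~\ref{thm:main}.

\begin{thm}\label{thm:defect}
For each $p\ge1$ there is $K=K(p,d,\mu)$ such that $\|\Psi_{m,n}\|_p\le K\log(m+n)$ for all $m,n\ge1$.
\end{thm}

We need two known facts about the projected walk $(\oZ_n)$. Its step distribution is symmetric and non-elementary, and it has a finite exponential moment by (W1).

\begin{prop}[Mathieu--Sisto]\label{prop:MS}
Let $(\oZ_n)$ be a random walk on a finitely generated acylindrically hyperbolic group $H$, driven by a non-elementary measure with a finite exponential moment, and let $d_H$ be a word metric. There is $\tau>0$ such that, for all $0\le i\le j\le k$ and $s>0$,
\[
\Prob\left(d_H(\oZ_i,\oZ_j)+d_H(\oZ_j,\oZ_k)-d_H(\oZ_i,\oZ_k)\ge s\right)\le\tau^{-1}e^{-\tau s}.
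\]
\end{prop}

This is the exponential deviation inequality of \cite[Section 10]{MS}. Specifically, \cite[Theorem 10.7 and Remark 10.2]{MS} give a uniform exponential tail for the distance from $\oZ_j$ to a geodesic joining $\oZ_i$ and $\oZ_k$, and the quantity above is at most twice that distance.

\begin{prop}\label{prop:speed}
There are $\varepsilon>0$ and $\lambda\in(0,1)$ such that $\Prob\big(d_H(\id_H,\oZ_t)\le\varepsilon t\big)\le\lambda^t$ for all integers $t\ge1$. In particular, $\ell\ge\varepsilon>0$.
\end{prop}

\begin{proof}
The step distribution of $(\oZ_n)$ is symmetric, and its support generates a group with a non-abelian free subgroup. By Kesten's theorem \cite{Kesten}, its Markov operator on $\ell^2(H)$ has norm $\rho<1$. Hence $\Prob(\oZ_t=h)\le\rho^t$ for all $h\in H$. A ball of radius $\varepsilon t$ has at most $(|S_H|+1)^{\varepsilon t}$ elements, so it suffices to choose $\varepsilon$ with $\lambda\coloneqq(|S_H|+1)^\varepsilon\rho<1$. The last assertion follows because $Q_t\ge d_H(\id_H,\oZ_t)$.
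\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Put $N=m+n$, let $t$ be an integer with $1\le t\le n$, and set $D=\varepsilon t/6$. Let $\mathcal E$ be the event that
\begin{itemize}
\item[(a)] $d(Z_i,Z_{i+1})\le D$ for all $0\le i<N$;
\item[(b)] $d_H(\oZ_i,\oZ_k)\ge d_H(\oZ_i,\oZ_j)+d_H(\oZ_j,\oZ_k)-D$ for all $0\le i\le j\le k\le N$;
\item[(c)] $d_H(\oZ_m,\oZ_{m+t})>6D$.
\end{itemize}
We take a union bound, using the exponential moment for (a), Proposition~\ref{prop:MS} for (b) and Proposition~\ref{prop:speed} for (c). This gives $\Prob(\mathcal E^c)\le C_0N^3e^{-ct}$, where $C_0,c>0$ depend only on $d$ and $\mu$.

We claim that on $\mathcal E$ Lemma~\ref{lem:cut} applies to $(g_0,g_1,g_2,g_3)=(Z_0,Z_m,Z_{m+t},Z_N)$. Here $h_1=\oZ_m$ and $h_2=\oZ_{m+t}$. A point $x\in U$ is either $\oZ_0$ or the site of a lamp changed by one of the first $m$ steps. By (a) and (W1), it lies within $D$ of some $\oZ_i$ with $i\le m$. Likewise, a point $y\in V$ lies within $D$ of some $\oZ_j$ with $m+t\le j\le N$. Applying (b) to the triples $(i,m,j)$ and $(m,m+t,j)$, we get
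\[
d_H(\oZ_i,\oZ_j)\ge d_H(\oZ_i,h_1)+d_H(h_1,h_2)+d_H(h_2,\oZ_j)-2D.
\]
Replacing $\oZ_i$ by $x$ and $\oZ_j$ by $y$ on both sides costs at most $4D$. So, by (c),
\[
d_H(x,y)\ge d_H(x,h_1)+d_H(h_1,h_2)+d_H(h_2,y)-6D>d_H(x,h_1)+d_H(h_2,y),
\]
which is \eqref{eq:separation}.

Thus $\Psi_{m,n}\le3\,d(Z_m,Z_{m+t})$ on $\mathcal E$. Using \eqref{eq:trivial}, together with the Cauchy--Schwarz inequality on $\mathcal E^c$, we conclude that
\[
\|\Psi_{m,n}\|_p\le3t\,\|Q_1\|_p+2N\|Q_1\|_{2p}\left(C_0N^3e^{-ct}\right)^{1/(2p)}.
\]
This inequality also holds for $t>n$, since then $\|\Psi_{m,n}\|_p\le2t\|Q_1\|_p$ by \eqref{eq:trivial}. Taking $t=\lceil(2p+3)c^{-1}\log N\rceil$ bounds the second term by a constant. As $N\ge2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:defect}, the hypotheses of Theorem~\ref{thm:clt} hold for every $p\ge2$. This gives the convergence of $(Q_n-\ell n)/\sqrt n$ to $\mathcal N(0,\sigma^2)$, with $\sigma^2=\lim_n\Var(Q_n)/n$, and the moment bounds for $p\ge2$. Those for $1<p<2$ follow from $\|\cdot\|_p\le\|\cdot\|_2$. Finally, symmetry gives $q=\Prob(Z_2=\id_G)=\sum_g\mu(g)^2>0$, and $\ell>0$ by Proposition~\ref{prop:speed}. Hence $\sigma^2\ge2q\ell^2>0$ by Lemma~\ref{lem:variance}.
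\end{proof}

\end{document}
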